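\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SSupp}{SS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Bl}{Bl}

\theoremstyle{plain}
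\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The bivariant Conner--Floyd theorem\\ for local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in characteristic 0, Annala's bivariant derived algebraic cobordism specializes to the $K$-theory of relatively perfect complexes for every morphism of quasi-projective schemes whose source is a local complete intersection. A bivariant Riemann--Roch isomorphism follows. The theorem holds for no larger class of sources that is stable under l.c.i.\ morphisms, and for arbitrary sources it fails over every singular target.
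\end{abstract}

\tableofcontents

\section{Introduction}

The theorem of Conner and Floyd recovers complex $K$-theory from complex cobordism by a change of coefficients. Levine and Morel \cite{LM} proved its analogue for smooth varieties over a field $k$ of characteristic 0. For a singular quasi-projective scheme $X$ there are two versions,
$$\Z_m\otimes_\Laz\Omega_*(X)\cong G_0(X)\qquad\text{and}\qquad \Z_m\otimes_\Laz\Omega^*(X)\cong K^0(X),$$
due to Dai \cite{Dai} and to Annala \cite{An1} respectively. Here the Lazard ring $\Laz$ acts on $\Z_m=\Z$ through the formal group law $x+y-xy$.

These are two instances of one map. Annala's rings are part of a bivariant theory $\Omega^*(X\to Y)$, and for each $f:X\to Y$ there is a homomorphism
$$\eta_f:\Z_m\otimes_\Laz\Omega^*(X\to Y)\to K^0(X\to Y)$$
to the Grothendieck group of $f$-perfect complexes of Fulton and MacPherson \cite{FM}. Whether it is an isomorphism was left open in \cite[Remark 4.15]{An1}. The two theorems above settle the cases where $Y$ is smooth and where $f$ is smooth. They do not cover, for example, a Cartier divisor passing through a singular point of a hypersurface.

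\subsection{Summary of results}

Our main result is the following.

\begin{thm*}[Theorem \ref{Main}]
Let $f:X\to Y$ be a morphism of quasi-projective derived $k$-schemes. Suppose that $X$ is quasi-smooth over $k$, and that $Y$ is either classical or quasi-smooth over $k$. Then $\eta_f$ is an isomorphism.
\end{thm*}

In classical terms, $X$ is any local complete intersection, while $Y$ and $f$ are arbitrary. In particular $\Z_m\otimes_\Laz\Omega^*$ and $K^0$ agree on the whole category of quasi-smooth schemes. Corollary \ref{RR} is the resulting Riemann--Roch isomorphism between bivariant $K$-theory and bivariant Chow theory.

Our second result says that the hypothesis on $X$ is needed.

\begin{thm*}[Theorem \ref{Failure}]
Let $T$ and $Y$ be classical quasi-projective schemes, with $T$ not a local complete intersection and $Y$ not smooth. Then there is an effective Cartier divisor $X$ in a smooth $(T\times Y)$-scheme such that $\eta_{X\to Y}\otimes\Q$ is not surjective.
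\end{thm*}

It follows (Corollary \ref{Sharp}) that the local complete intersections are the largest class of sources, stable under l.c.i.\ morphisms, for which the bivariant Conner--Floyd theorem is true. It also follows that the theorem holds for all morphisms to $Y$ if and only if $Y$ is smooth. Proposition \ref{LciMorphism} shows that it is not enough for the morphism $f$ to be l.c.i.

The proof of Theorem \ref{Main} uses singular support. When $X$ and $Y$ are quasi-smooth, the relative perfectness of a complex and the relative quasi-smoothness of a cycle are the same transversality condition on a cone in the scheme of singularities of $X$. This removes $Y$ from the problem. What we prove, in Theorem \ref{Microlocal}, is a presentation by cycles of the Grothendieck group of coherent complexes with singular support in an arbitrary closed cone. The problem for $X$ turns out to be a retract of the problem for a hypersurface, and hypersurfaces can be handled by blowing up the ambient variety.

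\subsection{Related work}

Annala extended the theorem for $K^0(X)$ to arbitrary characteristic and then to divisorial Noetherian derived schemes of finite dimension \cite{An3,An4}. Annala, Hoyois and Iwasa \cite{AHI} proved a version for higher $K$-theory. These results concern the cohomology of a single scheme. We know of no published result that identifies $K^0(X\to Y)$ with cobordism beyond the two cases mentioned above.

Singular support is taken from Arinkin and Gaitsgory \cite{AG}; it globalizes the support varieties of \cite{AB}. Our notation for its functoriality is Beilinson's \cite{Be}. The passage from a complete intersection to a hypersurface in a projective bundle is due to Orlov \cite{Or}. Section \ref{ResidualSect} is a derived form of the residual schemes of \cite[Chapter 9]{Ful}, and it uses the description of the deformation space as a Weil restriction \cite{KR,HKR}. Section \ref{SupportSect} follows the plan of the proof of \cite[Theorem 4.6]{An1}, and Lemma \ref{Devissage} is a variant of the theorems of Dai and of Lowrey--Sch\"urg \cite{LS}. The argument for Lemma \ref{Descent} comes from commutative algebra \cite{AIM,DGI}. Corollary \ref{Sharp} is similar in spirit to Pollitz's characterization of complete intersections by their derived categories \cite{Po}.

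\subsection{On the hypotheses}

Characteristic 0 is used throughout, most seriously in the appeal to principalization of ideals in Section \ref{HypersurfaceSect}. We obtain nothing in positive characteristic. Our converse to Theorem \ref{Main} also has a limitation: it produces a bad source that is l.c.i.\ over a given $T$, and we do not know whether $T$ itself is always a bad source (Question \ref{Unstable}).

\section{Background}

Here we fix notation, reduce the problem to a statement about $K$-theory, and collect the facts about singular support that we need.

\subsection{Bivariant groups and cycle groups}

A \emph{scheme} is a Noetherian quasi-projective derived $k$-scheme. It is \emph{quasi-smooth} if it is so over $k$. Fibre products, zero loci $Z(s)$ and operations on sheaves are derived, and gradings are homological. Every connective perfect complex receives a map from a vector bundle that is surjective on $\pi_0$ \cite{An2}. The scheme $\PP(E)$ classifies line bundle quotients of $E$. For a closed subset $B\subset V$, we write $K_B(V)$ for the Grothendieck group of perfect complexes supported on $B$. Inverse images of closed subsets and pullbacks of $K$-theory classes keep their names.

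A complex on $X$ is \emph{$f$-perfect}, for $f:X\to Y$, if its pushforward along a closed embedding into a smooth $Y$-scheme is perfect. We need only the following about cobordism.

\begin{thm}[{\cite[Construction 3.6, Section 4, Theorem 4.6]{An1}}]\label{Annala}
The group $\Z_m\otimes_\Laz\Omega^*(X\to Y)$ is generated by the classes $g_*\theta(fg)$, where $g:V\to X$ is projective, $fg$ is quasi-smooth and $\theta$ is the orientation. The maps $\eta_f$ form a Grothendieck transformation and send $g_*\theta(fg)$ to $[g_*\OO_V]$. If $f$ is an identity, then $\eta_f$ is an isomorphism.
\end{thm}

We call a projective quasi-smooth morphism $\pi:V'\to V$ a \emph{cover} if $\pi_*[\OO_{V'}]=1$ in $K^0(V)$. Covers are stable under composition and base change. Projective bundles are covers, and so are projective birational morphisms of smooth varieties. For a section $s$ of a vector bundle $E$ of positive rank on $V$, let $\Bl(s)$ classify line subbundles $\ell\subset E$ together with a lift of $s$ to $\ell$. This is the derived blow-up of $Z(s)$. It is the zero locus of a section of $E/\ell$ on $\PP(E^\vee)$, and its Koszul resolution shows that $\Bl(s)\to V$ is a cover.

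\begin{defn}
Let $\cA$ be a class of projective morphisms $V\to X$, called \emph{cycles}, which is closed under finite disjoint unions and under precomposition with projective quasi-smooth morphisms. Its \emph{cycle group} is generated by symbols $[V,\alpha]$, where $V\in\cA$ and $\alpha\in K^0(V)$. The relations are additivity in $\alpha$ and
$$[V',\alpha']=[V,h_*\alpha']$$
for every quasi-smooth $X$-morphism $h:V'\to V$ of cycles.
\end{defn}

In particular $[V',\alpha]=[V,\alpha]$ when $V'\to V$ is a cover. By Theorem \ref{Annala}, the symbols $[V,1]$ generate the cycle group. Cycle groups are $K^0(X)$-modules. Composition gives pushforwards and base change gives pullbacks, whenever these operations respect the classes of cycles in question. The base change formula holds, and so does the projection formula $h_*(\beta\cdot h^*c)=h_*(\beta)\cdot c$ for projective quasi-smooth $h$. Hence pullback along a cover is injective. For each class considered below, we write $\eta$ for the map sending $[V\xrightarrow{g}X,\alpha]$ to $g_*\alpha$ in the appropriate Grothendieck group. It commutes with all these operations.

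The first example is the class of projective $V\to X$ that are quasi-smooth over $Y$. We call them \emph{$f$-cycles}, and denote their cycle group by $C(X\to Y)$.

\begin{lem}\label{Reduction}
The map $\eta:C(X\to Y)\to K^0(X\to Y)$ has the same image as $\eta_f$. If it is bijective, then so is $\eta_f$.
\end{lem}
\begin{proof}
Identify $K^0(V)$ with $\Z_m\otimes_\Laz\Omega^*(V)$ by Theorem \ref{Annala}. The identification respects Gysin pushforwards, so $[V,\alpha]\mapsto g_*(\alpha\bullet\theta(fg))$ defines a map $C(X\to Y)\to\Z_m\otimes_\Laz\Omega^*(X\to Y)$. It is surjective, and its composite with $\eta_f$ is $\eta$.
\end{proof}

\subsection{Singular support}\label{SSSect}

Points and fibres are taken over $\bar k$, while closed subsets are defined over $k$.

Let $H$ be a finite-dimensional vector space graded in positive odd degrees, and let $\Lambda H$ be its exterior algebra, with zero differential. Let $F$ be a dg $\Lambda H$-module with bounded homology, represented by a bounded complex. For $h\in H$, not necessarily homogeneous, we say that $F$ is \emph{$h$-acyclic} if $(F,d+h)$ is exact. This does not depend on the representative: if $\sigma$ contracts $(F,d)$, then $[d+h,\sigma]$ is unipotent. When $F$ has finite-dimensional homology, put
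$$\supp_H F=\{h\in H: F\text{ is not $h$-acyclic}\}.$$
By Koszul duality this is the support of the finitely generated module $\Ext^*_{\Lambda H}(k,F)$ over $\Ext^*_{\Lambda H}(k,k)=\Sym H^\vee$, and $F$ is perfect if and only if $\supp_HF\subset\{0\}$. For a graded linear map $H'\to H$, the definition shows that $\supp_{H'}F$ is the inverse image of $\supp_HF$.

For quasi-smooth $X$, the scheme of singularities $\Sing(X)\to X$ has fibres $\Sing(X)_x=\pi_1(x^*L_X)$. A morphism $g:V\to X$ of quasi-smooth schemes induces linear maps
$$dg_v:\Sing(X)_{g(v)}\to\Sing(V)_v$$
with kernel $\pi_2(v^*L_{V/X})$. So $g$ is quasi-smooth at $v$ exactly when $dg_v$ is injective.

A \emph{cone} is a closed subset $\cN\subset\Sing(X)$ stable under scaling; its fibres may be empty. The zero section is denoted by $0_X$. If $g$ is projective and $\cN'\subset \Sing(V)$ is a cone, let $g_\circ\cN'$ be the union of the sets $dg_v^{-1}(\cN'_v)$. If $g$ is quasi-smooth, let $g^\circ\cN$ be the union of the sets $dg_v(\cN_{g(v)})$. Both are cones.

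\begin{thm}[{\cite[Sections 4, 6 and 7]{AG}}]\label{AGThm}
A bounded coherent complex $F$ on a quasi-smooth scheme $X$ has a cone $\SSupp(F)$ with the following properties.
\begin{enumerate}
\item $\SSupp(F)_x$ is empty if and only if $F$ vanishes near $x$. It is contained in $\{0\}$ if and only if $F$ is perfect near $x$.
\item Suppose $X=Z(s)$ for a section of a vector bundle $E$ on a smooth scheme $M$, so that $X\times_Mx=\Spec\Lambda(E_x^\vee)$. Then $\SSupp(F)_x=\supp_{E_x^\vee}(F|_{X\times_Mx})$ inside $E_x^\vee$.
\item $\SSupp(g_*F)\subset g_\circ\SSupp(F)$ for $g$ projective, and $\SSupp(g^*F)\subset g^\circ\SSupp(F)$ for $g$ quasi-smooth.
\end{enumerate}
\end{thm}

\begin{lem}\label{Transversal}
Let $f:X\to Y$ be a morphism of quasi-smooth schemes. A bounded coherent complex $F$ is $f$-perfect if and only if $df_x^{-1}(\SSupp(F)_x)\subset\{0\}$ for all $x$.
\end{lem}
\begin{proof}
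We may assume that $f$ is a closed embedding. Working locally, we may assume that $Y$ and $X$ are zero loci of sections of bundles $E'$ and $E$ on one smooth scheme $M$. The map $X\times_Mx\to Y\times_Mx$ is then given by a linear map $E'^\vee_x\to E_x^\vee$ extending $df_x$. Part 2 of Theorem \ref{AGThm} gives $\SSupp(f_*F)_x=df_x^{-1}(\SSupp(F)_x)$, and we conclude by part 1.
\end{proof}

\section{Geometric preparations}

This section supplies three auxiliary tools: a formula for removing a divisor from a cycle, a way of using $K$-theory classes with supports as cycles, and a substitute for global equations.

\subsection{Residual schemes}\label{ResidualSect}

Let $t$ be a section of a line bundle $\OO(D)$ on a scheme $P$, and put $D=Z(t)$. Let $V\subset P$ be a quasi-smooth closed embedding with conormal bundle $\cC_V$. Consider the functor
$$\cD_V(T)=\mathrm{Map}_P(T\times_PD,V)$$
on $P$-schemes. Restriction of maps defines $V\to\cD_V$.

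Suppose $V=Z(s)$ for a section of $E$. A null-homotopy of $s$ on $T\times_PD$ is the same as a factorization $s=ts'$ on $T$. So $\cD_V$ is the zero locus of $ts'-s$ in the total space of $E(-D)$, and $V$ is cut out in it by $s'$. Every $V$ is locally of this form. Therefore $\cD_V$ is affine and quasi-smooth over $P$, it equals $P$ away from $D$, and $V\to\cD_V$ is a quasi-smooth closed embedding.

If $T$ is a $D$-scheme, then $T\times_PD$ is the trivial square-zero extension of $T$ by $\OO(-D)[1]$. The universal property of the cotangent complex gives, naturally in $V$:
\begin{equation}\label{SpecialFibre}
\text{over $D$, the map $V\to\cD_V$ is the zero section of $\cC_V^\vee(-D)|_{V\times_PD}$.}
\end{equation}

\begin{defn}
A $P$-morphism $D\to V$ is a section $P\to\cD_V$. Its \emph{residual scheme} is $V-D:=P\times_{\cD_V}V$.
\end{defn}

Locally $V=Z(ts')$ and $V-D=Z(s')$. Thus $V-D\subset P$ is a quasi-smooth closed embedding, and $V-D\to V$ is an equivalence away from $D$. The construction is functorial in $V$ and commutes with base change. By definition, the two maps from $(V-D)\times_PD$ to $V$ agree.

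\begin{lem}\label{Residual}
Given $D\to V$, there are a class $\gamma\in K^0(D)$ and a projective morphism $Q\to V$, smooth away from $D$ and with $Q$ quasi-smooth over $P$, such that the following holds. For any morphism $V_1\to V$ and any $\alpha\in K^0(V_1)$,
$$[V_1,\alpha]=[V_1\times_V(V-D),\alpha]+[V_1\times_VD,\gamma\alpha]$$
in every cycle group for which $V_1$ and the $V_1$-schemes $V_1\times_VQ$ and $V_1\times_VD$ are cycles.

If $V=Z(tu)$ for a section $u$ of a line bundle $E$, and $D\to V$ is the evident map, then $V-D=Z(u)$ and $\gamma=[E^\vee]$.
\end{lem}
\begin{proof}
Let $\tau\in\Gamma(\PP^1,\OO(1))$ vanish at $0$, and form $\widetilde P=\Bl(t,\tau)\to P\times\PP^1$. On it $(t,\tau)=(ex,ey)$, where $e$ is a section of $\ell$ and $(x,y)$ is the inclusion $\ell\subset\OO(D)\oplus\OO(1)$. The divisor $Z(e)$ is a $\PP^1$-bundle over $D$, and it misses the fibre over $\infty$. The divisor $Z(y)$ is $P\times 0$, and $e$ restricts to $t$ on it.

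Using $Z(e)\to D\to V$, put
$$Q=(V\times_P\widetilde P)-Z(e),\qquad R=Q\times_{\widetilde P}Z(e).$$
Away from $D$ we have $Q=V\times\PP^1$. The fibre of $Q$ over $\infty$ is $V$. The fibre over $0$ is the sum of the divisors $R$ and $Q\times_{\widetilde P}Z(y)=V-D$. Hence
$$[\OO_V]=[\OO_{V-D}]+[\ell|_R]\in K^0(Q).$$
By the definition of a residual scheme, $R\to V$ factors through the projective quasi-smooth morphism $\rho:R\to Z(e)\to D$. Put $\gamma=\rho_*[\ell]$. Pulling the last identity back to $V_1\times_VQ$ and multiplying by $\alpha$ proves the formula.

If $V=Z(tu)$, then $R$ is cut out in $Z(e)$ by $xu$. So $\ell|_R$ is the cofibre of a map $\omega\otimes E^\vee\to\ell$, where $\omega=\ell^2(-D)$ is the relative canonical bundle of $Z(e)\to D$. Its pushforward is $E^\vee$.
\end{proof}

Residual schemes let us make a morphism to a hypersurface quasi-smooth.

\begin{lem}\label{Division}
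Let $P$ be smooth, let $W=Z(w)$ be an effective Cartier divisor with $w\in\Gamma(L)$, and let $V\subset P$ be a quasi-smooth closed embedding. Let $V\to W$ be a $P$-morphism, with conormal map $a:L^{-1}|_V\to\cC_V$. Suppose that the classical zero scheme of $a$ is an effective Cartier divisor $D$ of $P$. Then $W-2D$ is effective, and $V-D\to W$ factors through a quasi-smooth morphism $V-D\to W-2D$.
\end{lem}
\begin{proof}
Locally $V=Z(s)$, and $V\to W$ is induced by a row vector $a$ with $w=as$. The entries of $a$ and $s$ generate the ideal $(t)$ of $D$. So $a=ta'$, $s=ts'$ and $w=t^2a's'$, and $a'$ vanishes nowhere on $Z(s')$. The morphism $Z(s')\to Z(a's')$ induced by $a'$ is therefore quasi-smooth. We must show that these local morphisms come from a global one.

Put $I'=\fib(\OO_P\to\OO_{V-D})$. Functoriality gives $V-D\to W-D$, that is, a lift $w_1:L^{-1}(D)\to I'$ of $w/t$. By \eqref{SpecialFibre}, the base change of $V-D\to W-D$ to $D$ is the map of zero loci induced by the linear map $a|_D$. Thus $w_1|_D$ comes with a factorization through
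$$a|_D:L^{-1}(D)|_D\to\cC_V(D)|_D.$$
This is the zero map between vector bundles on a classical scheme, so it has a unique null-homotopy. The resulting null-homotopy of $w_1|_D$ is a factorization $w_1=tw_2$ with $w_2:L^{-1}(2D)\to I'$. Since $t$ is a nonzerodivisor, $w_2$ lifts $w/t^2$, and so defines the required factorization. The construction commutes with restriction to open sets. In the local coordinates above $w_1$ is $a$, and $w_2$ is $a'$.
\end{proof}

\subsection{Classes with supports}\label{SupportSect}

For a closed subset $B$ of a scheme $V$, let $C_B(V)$ be the cycle group of the projective quasi-smooth morphisms $T\to V$ with image in $B$. Note that $C_V(V)=K^0(V)$.

\begin{prop}\label{Supports}
The map $\eta:C_B(V)\to K_B(V)$ is an isomorphism.
\end{prop}
\begin{proof}
\emph{Step 1: two-term complexes.} Let $\cM$ be the class of perfect complexes of rank $0$ and Tor-amplitude $[0,1]$ that are supported on $B$. For $F\in\cM$ put
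$$\phi(F)=[\PP(F),\OO(1)]\in C_B(V),$$
where $\PP(F)$ classifies line bundle quotients of $F$ (see \cite{Ji}). Write $F=\cofib(E_1\to E_0)$ with vector bundles of rank $n$. Then $\PP(F)$ is the zero locus of $E_1\to\OO(1)$ in $\PP(E_0)$. In the Koszul resolution of $\OO_{\PP(F)}(1)$, the terms $\Lambda^jE_1\otimes\OO(1-j)$ with $2\le j\le n$ have zero pushforward. Hence $\eta\phi(F)=[F]$.

We claim that $\phi$ is additive on cofibre sequences $F'\to F\to F''$ in $\cM$. Represent the sequence by exact sequences of vector bundles $E_i'\to E_i\to E_i''$, for $i=0,1$.

Suppose first that the $E_i'$ are line bundles. Let $t:E'_1\to E'_0$ be the differential and $D=Z(t)\subset V$. Let $u:E_0'\to\OO(1)$ be the natural map on $\PP(E_0)$. Then $\PP(F)$ is the zero locus in $Z(tu)$ of a map $E_1''\to\OO(1)$. Its base change to $Z(u)=\PP(E_0'')$ is $\PP(F'')$. Its base change $T$ to $\PP(E_0)|_D$ is a cover of $D$, by the Koszul resolution, because $E_1''$ has rank $n-1$. Lemma \ref{Residual}, with $\gamma=[E_0'(-1)]$, gives
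$$\phi(F)=\phi(F'')+[T,E_0']=\phi(F'')+[D,E_0']=\phi(F'')+\phi(F').$$

In general we induct on the rank of $E_0'$, and we may pass to a cover. On a projective bundle there is a line subbundle $L_1\subset E_1'$. After blowing up the zero locus of $L_1\to E_0'$, this map factors through a line subbundle $L_0$. The complex $F_0=\cofib(L_1\to L_0)$ lies in $\cM$. Now apply the first case to $F_0\to F$ and to $F_0\to F'$, and the induction hypothesis to $F'/F_0\to F/F_0\to F''$.

\emph{Step 2: a section of $\eta$.} We construct sections $\phi:K_B(V)\to C_B(V)$ of $\eta$ that commute with pullbacks, with enlarging $B$ and with twisting by line bundles. On connected components contained in $B$ we take $\phi=\eta^{-1}$, and the compatibilities are automatic. On the other components, every complex supported on $B$ has rank $0$.

Suppose that $B$ is the support of a divisor $D=Z(t)$, and let $F$ be a connective perfect complex supported on $B$. A $\pi_0$-surjection $E\to F$ from a vector bundle factors through $G=\cofib(t^m:E(-mD)\to E)\in\cM$ for large $m$. If $F$ has amplitude $[0,n]$, then $\fib(G\to F)$ has amplitude $[0,\max(n-1,1)]$. By the argument of the resolution theorem, the rule $\phi(F)=\phi(G)-\phi(\fib(G\to F))$ extends the additive function $\phi$ uniquely to $K_B(V)$. The required properties hold on $\cM$, and hence on $K_B(V)$.

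For general $B$, choose a cover $\pi=\Bl(s)$ with $Z(s)$ supported on $B$, and put $\phi=\pi_*\phi\pi^*$. Taking fibre products of such covers shows that this is independent of $\pi$ and has the same properties.

\emph{Step 3: $\phi$ is surjective.} Let $T\subset V$ be a quasi-smooth closed embedding. Let $\cD$ be the scheme $\cD_{T\times\PP^1}$ formed with respect to the divisor $V\times0\subset V\times\PP^1$, and put
$$c=(1-\phi\eta)[T\times\PP^1,1]\in C_{T\times\PP^1}(\cD).$$
Composition with $\cD\to V$ maps this group to $C_T(V)$. The fibres of $\cD$ over $0$ and $\infty$ have the same class in $K^0(\cD)$, so the restrictions of $c$ to them have the same image in $C_T(V)$. At $\infty$ this image is $(1-\phi\eta)[T,1]$. The fibre over $0$ is a vector bundle over $T$, so there the image comes from an element of $C_T(T)=K^0(T)$. That element is zero, since $\eta c=0$. Hence $[T,1]$ is in the image of $\phi$.

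An arbitrary cycle $T$ embeds in some $\PP^n\times V$. By the case just treated and the projective bundle formula for $K_B$, its class in $C_B(\PP^n\times V)$ is a sum of elements $[\OO(i)]\cdot\mathrm{pr}^*\phi(\alpha_i)$ with $\alpha_i\in K_B(V)$. These push forward to integer multiples of the $\phi(\alpha_i)$.
\end{proof}

\subsection{Retracts of zero loci}

Orlov's construction starts from global equations. The next statement is enough for our purposes.

\begin{prop}\label{Retract}
Let $X$ be quasi-smooth. There is a zero locus $Z$ of a section of a vector bundle on a smooth scheme, together with morphisms $X\to Z\to X$ that are isomorphisms on truncations and compose to the identity.
\end{prop}
\begin{proof}
A \emph{chart} consists of a closed embedding of $X$ in a smooth scheme $M$, a vector bundle $G$ on $M$, and a $\pi_0$-surjection $G\to I:=\fib(\OO_M\to\OO_X)$. It gives a morphism from $X$ to the zero locus $Z$ of $G\to\OO_M$, which is an isomorphism on truncations. A \emph{refinement} is a chart $(M',G')$ with a morphism $\pi:M'\to M$ under $X$ and a map $\pi^*G\to G'$ over $\pi^*I\to I'$. When constructing refinements we ignore the surjectivity of $G'\to I'$, since it can be restored by adding a summand to $G'$.

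Let $\cC$ be the conormal bundle of $X$ in $M$, and put
$$K=\fib(G|_X\to\cC),\qquad\Phi=\fib(I|_X\to\cC).$$
Then $K$ is a vector bundle and $L_{X/Z}=K[2]$. We use the adic filtration of a closed embedding $X\to Z'$: it is a functorial tower of square-zero extensions of $X$ over $Z'$, with successive ideals $\Sym^j(L_{X/Z'}[-1])$ \cite[Chapter 9, Section 5]{GR}. Both $Z$ and $X\times_MX$ are locally spectra of exterior algebras over $\OO_X$, so for them the tower is finite and exhaustive. We obtain, naturally with respect to refinements,
\begin{itemize}
\item square-zero extensions $X=Z_0\to Z_1\to\dots\to Z$ with ideals $\Lambda^jK[j]$, $j\ge1$;
\item a finite filtration of $\Phi$ with quotients $\Lambda^j\cC[j-1]$, $j\ge2$.
\end{itemize}

Let $A$ be one of these complexes on $X$. We call $A$ \emph{effaceable above $d$} if, for every chart, every vector bundle $\cF$ on $X$ and every $i>d$, each class in $H^i(X,\cF\otimes A)$ vanishes on some refinement. If a vector bundle $A$ has this property, then so does $\Lambda^jA$ for $j\geq 1$. Indeed $\Lambda^jA$ is a natural summand of $A^{\otimes j}$, and all factors but one can be absorbed in $\cF$. We will show that $K$ is effaceable above $0$.

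\emph{Step 1: $G|_X$ is effaceable above $0$.} Choose sections of an ample line bundle on $M$ whose nonvanishing loci form a finite affine cover. Their $n$-th powers define a subbundle $\OO\to\cB_n$. If $\cE$ is connective and $i>0$, any class in $H^i(X,\cE)$ vanishes on these affine sets, and so dies in $H^i(X,\cE\otimes\cB_n)$ for large $n$. Take $G'=G\otimes\cB_n$, and let $M'\to M$ be the affine bundle of extensions of $G\to\OO$ to $G'$. The zero locus of the universal extension is again $Z$, so this is a refinement.

\emph{Step 2: for $i\ge0$, a class $\sigma\in H^i(X,\cF\otimes I|_X)$ comes from $H^i(X,\cF\otimes G|_X)$ after refinement.} If $i>0$, then $\sigma$ is the boundary of a class in $H^{i-1}(X,\cF\otimes(\cB_n/\OO)\otimes I|_X)$. So we may assume $i=0$. After multiplying $M$ by a Grassmannian, $\cF$ extends to $M$.

Let $\cE=(E_m\to\dots\to E_0)$ be a complex of vector bundles on $M$, with $m>0$, and take a class in $H^0(X,\cE|_X)$. For large $n$ it lifts to the fibre of
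$$\cE\to E_m[m]\to E_m\otimes\cB_n[m],$$
and this fibre has amplitude $[0,m-1]$. Starting with $\cE=\cF\otimes I$ and repeating, we find a vector bundle $E\to\cF\otimes I$ such that $\sigma$ lifts to $E|_X$. Let $M'$ be the total space of $E$, with $X$ embedded by the lift. The tautological section gives a map $\cF^\vee\to I'$ extending the image of $\sigma$, and we take $G'=G\oplus\cF^\vee$.

\emph{Step 3: $K$ is effaceable above $0$.} By Steps 1 and 2, $I|_X$ is effaceable above $0$. Suppose that $\cC$ is effaceable above $d$, as it is for $d=\dim X$. Then $\Phi$ is effaceable above $d-1$: successive refinements push a class down the filtration, and the process stops because connective complexes have no cohomology above $\dim X$. The sequence $\Phi\to I|_X\to\cC$ now shows that $\cC$ is effaceable above $\max(d-2,0)$. By descending induction, $\cC$ and $\Phi$ are effaceable above $0$.

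In particular a class in $H^0(X,\cF\otimes\cC)$ lifts, after refinement, first to $I|_X$ and then to $G|_X$. The claim follows from the long exact sequence of $K\to G|_X\to\cC$.

\emph{Step 4: the retraction.} The obstruction to extending a retraction $Z_{j-1}\to X$ to $Z_j$ lies in $H^{j+1}(X,L_X^\vee\otimes\Lambda^jK)$, and it is natural for refinements. Write $L_X^\vee$ as the fibre of a map of vector bundles. Then Step 3, in degrees $j+1$ and $j$, kills the obstruction. For $j>\dim X$ the obstruction group is zero on every chart, so finitely many refinements suffice.
\end{proof}

\section{The Conner--Floyd theorem}

We first prove the theorem with a singular support condition in place of the morphism $f$.

\begin{defn}
Let $X$ be quasi-smooth and let $\cN\subset\Sing(X)$ be a cone. An \emph{$\cN$-cycle} is a projective morphism $g:V\to X$ with $V$ quasi-smooth and $g_\circ0_V\subset\cN$. We denote the cycle group by $C_\cN(X)$. We write $K_\cN(X)$ for the Grothendieck group of bounded coherent complexes $F$ with $\SSupp(F)\subset\cN$.
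\end{defn}

Theorem \ref{AGThm} provides $\eta:C_\cN(X)\to K_\cN(X)$. Both groups have projective pushforwards and quasi-smooth pullbacks along morphisms $h$ of quasi-smooth schemes, with $\cN$ replaced by $h_\circ\cN$ and $h^\circ\cN$ respectively. For cycles this follows from the chain rule and from base change for $L_{V/X}$.

\subsection{Hypersurfaces}\label{HypersurfaceSect}

Let $W$ be an effective Cartier divisor in a smooth scheme $N$. Fix closed subsets $\Sigma\subset S\subset W$, and put $U=W\smallsetminus\Sigma$. Let $C(S,\Sigma)$ be the cycle group of the projective morphisms $V\to W$, with $V$ quasi-smooth, that have image in $S$ and are quasi-smooth over $U$. Let $K(S,\Sigma)$ be the Grothendieck group of bounded coherent complexes that are supported on $S$ and perfect on $U$.

The fibres of $\Sing(W)$ have dimension at most one. So $C_\cN(W)$ and $K_\cN(W)$ are of this form, with $S$ and $\Sigma$ the images of $\cN$ and of $\cN\smallsetminus0_W$.

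\begin{lem}\label{Devissage}
The map $\eta:C(\Sigma,\Sigma)\to K(\Sigma,\Sigma)=G_0(\Sigma)$ is an isomorphism.
\end{lem}
\begin{proof}
Give $\Sigma$ its reduced structure. By resolution of singularities and induction on dimension, $G_0$ of a classical scheme is generated by pushforwards from smooth schemes projective over it. This proves surjectivity.

Given a symbol $[V,\alpha]$, embed $V$ in $P=N\times\PP^n$. Principalize its classical ideal by $P'\to P$, obtaining a divisor $D$ with smooth irreducible components. Then $V'=V\times_PP'$ is a cover of $V$ with truncation $D$, and $V'-D$ is empty. Lemma \ref{Residual} gives $[V,\alpha]=[D,\gamma\alpha]$. Using it again to remove the components of $D$ one at a time, we see that every element of $C(\Sigma,\Sigma)$ is of the form $[T,\alpha]$, with $T$ smooth and projective over $\Sigma$.

After adding components to $T$, we may assume that $T\to\Sigma$ is an envelope, meaning that each subvariety of $\Sigma$ is the birational image of a subvariety of $T$. Then
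$$G_0(T\times_\Sigma T)\xrightarrow{p_{1*}-p_{2*}}G_0(T)\to G_0(\Sigma)\to0$$
is exact \cite[Corollary 4.4]{Gi}. If $\eta[T,\alpha]=0$, it follows that $\alpha=h_{1*}\beta-h_{2*}\beta$ for two projective $\Sigma$-morphisms $h_i:T'\to T$ with $T'$ smooth. Both are quasi-smooth, so $[T,\alpha]=[T',\beta]-[T',\beta]=0$.
\end{proof}

Let $C_0\subset C(S,\Sigma)$ be the image of $C(\Sigma,\Sigma)$.

\begin{lem}\label{Localization}
The map $C(S,\Sigma)/C_0\to K_S(U)$ induced by $\eta$ is an isomorphism.
\end{lem}
\begin{proof}
A \emph{model} consists of a projective birational morphism $\pi:N'\to N$, with $N'$ smooth and $\pi$ an isomorphism away from $\Sigma$, and an effective divisor $T\le\pi^*W$ that agrees with $\pi^*W$ away from $\Sigma$. The schematic closure of $U$ in such an $N'$ is a model. For $\alpha\in K_S(T)$, let $[T,\alpha]$ be the image of $\alpha$ under
$$K_S(T)\cong C_S(T)\to C(S,\Sigma),$$
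where we use Proposition \ref{Supports}. We claim that $\psi(\alpha|_U)=[T,\alpha]$ defines a homomorphism $\psi:K_S(U)\to C(S,\Sigma)/C_0$.

First, every class extends to a model. Represent a perfect complex on $U$ by a bounded complex of vector bundles. By flattening \cite{RG}, these extend to vector bundles on the blow-up of $W$ in an ideal cosupported on $\Sigma$. Principalize the inverse image of this ideal in $\OO_N$, together with the ideal of $\Sigma$. The closure $T$ of $U$ then maps to the blow-up, and $T\smallsetminus U$ is the support of a Cartier divisor. After twisting the bundles by multiples of this divisor, the differentials extend. They still compose to zero, because $U$ is schematically dense. If the original complex is supported on $S$, so is the extension, because $\Sigma\subset S$.

Second, the choices do not matter. Let $\rho:N''\to N'$ be a further modification of the same kind, and let $T''$ be the closure of $U$ in $N''$. Since $\rho$ is a cover and $\rho^*T-T''$ lies over $\Sigma$, Lemma \ref{Residual} gives
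$$[T,\alpha]=[\rho^*T,\alpha]\equiv[T'',\alpha]\pmod{C_0}.$$
Here the lemma is applied to the cycles $V_1\to\rho^*T$ that represent $\alpha$. Any two extensions can thus be moved to one model $T$. Their difference then comes from $K_\Sigma(T)$, by the localization sequence of \cite[Theorem 5.1]{TT}, and so gives an element of $C_0$.

The map $\psi$ is a section of the map in the statement. It remains to show that each $[V,\alpha]$ is in its image. Embed $V$ in $W\times\PP^n$. The group $K_S(U\times\PP^n)$ is generated by the classes $\beta|_U\cdot[\OO(i)]$, with $\beta\in K_S(T)$ for a model $T$. The map $\psi$ for $W\times\PP^n$ sends such a class to $[T\times\PP^n,\beta\cdot[\OO(i)]]$, which pushes forward to a multiple of $[T,\beta]$. So we may replace $W$ by $W\times\PP^n$ and assume that $V\to W$ is a closed embedding.

The conormal map $a$ of $V\to W$ over $N$ vanishes exactly where $V\to W$ is not quasi-smooth. Its classical zero scheme is therefore supported in $\Sigma$. Principalize the ideal of this scheme by $\pi:N'\to N$, let $D$ be the resulting divisor, and put $V'=V\times_NN'$. By Lemma \ref{Division}, $T=\pi^*W-2D$ is a model and there is a quasi-smooth $W$-morphism $h:V'-D\to T$. By Lemma \ref{Residual},
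\[[V,\alpha]=[V',\alpha]\equiv[V'-D,\alpha]=[T,h_*\alpha]\pmod{C_0}.\qedhere\]
\end{proof}

\begin{prop}\label{Hypersurface}
The map $\eta:C(S,\Sigma)\to K(S,\Sigma)$ is an isomorphism.
\end{prop}
\begin{proof}
The bounded coherent derived category of $U$ is the quotient of that of $W$ by the complexes supported on $\Sigma$. Restricting to the perfect complexes on $U$ supported on $S$, we obtain an exact sequence
$$K_1(U\text{ on }S)\xrightarrow{\partial}G_0(\Sigma)\to K(S,\Sigma)\to K_S(U)\to0.$$
Surjectivity follows from Lemmas \ref{Devissage} and \ref{Localization}.

Suppose $\eta c=0$. By Lemma \ref{Localization}, $c$ is the image of some $c_0\in C(\Sigma,\Sigma)$, and then $\eta c_0=\partial u$ for some $u$. The map $\partial$ factors through the boundary $\partial':K_1(U\text{ on }S)\to K_\Sigma(W)$ of the localization sequence for perfect complexes. By Lemma \ref{Devissage}, $c_0$ is the image of $\partial'u$ under $K_\Sigma(W)\cong C_\Sigma(W)\to C(\Sigma,\Sigma)$. But $\partial'u$ vanishes in $K_S(W)\cong C_S(W)$, so $c=0$.
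\end{proof}

\subsection{Quasi-smooth schemes}

Let $X=Z(s)$, where $s$ is a section of a vector bundle $E$ of rank $r>0$ on a scheme $M$. On $\PP(E)$ we have the exact sequence $\cS\to E\to\OO(1)$. Let $W\subset\PP(E)$ be the zero locus of the image of $s$ in $\OO(1)$. On $W$ the section $s$ lifts to a section $\sigma$ of $\cS$, whose zero locus is $X'=\PP(E)|_X$. This gives Orlov's correspondence
$$X\xleftarrow{\ p\ }X'\xrightarrow{\ j\ }W.$$
If $M$ is smooth, then $p_\circ j^\circ j_\circ p^\circ\cN\subset\cN$ for every cone $\cN$, because $j$ is a closed embedding and the maps $dp$ are bijective.

\begin{lem}\label{Orlov}
Put $\beta=(-1)^{r-1}[\det\cS]$. The identity
$$p_*(\beta\cdot j^*j_*p^*c)=c$$
holds in $C_\cN(X)$ and in $K_\cN(X)$ if $M$ is smooth. It holds in $K^0(X\to Y)$ if $M$ is any $Y$-scheme.
\end{lem}
\begin{proof}
The two projections $X'\times_WX'\to X'$ differ, so we deform one into the other. Let $\Gamma\subset W\times\PP^1$ be the zero locus of the section $(\sigma,0)$ of $\cS\oplus(\cS\boxtimes\OO_{\PP^1}(-1))$. Let $\tau\in\Gamma(\PP^1,\OO(1))$ vanish at $0$. The surjections $(a,b)\mapsto a$ and $(a,b)\mapsto a+\tau b$ onto $\cS$ induce projective quasi-smooth $W$-morphisms $q_1,q_2:\Gamma\to X'$.

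Both restrict to the projection on the closed subscheme $X'\times\PP^1$, which contains every point of $\Gamma$. Hence, when $M$ is smooth, $q_{2\circ}q_1^\circ$ maps every cone into itself.

Over $\infty$, the pair $(q_1,q_2)$ identifies the fibre $\Gamma_\infty$ with $X'\times_WX'$. Over $0$ the two maps agree, and $\Gamma_0$ is the zero locus of the zero section of $\cS$ on $X'$. Since $[\OO_{\Gamma_\infty}]=[\OO_{\Gamma_0}]$, base change and the projection formula give
$$j^*j_*c'=q_{2*}([\OO_{\Gamma_\infty}]\cdot q_1^*c')=q_{2*}([\OO_{\Gamma_0}]\cdot q_1^*c')=\lambda_{-1}(\cS^\vee)\cdot c'$$
for every class $c'$ on $X'$. Finally $\beta\lambda_{-1}(\cS^\vee)=\lambda_{-1}(\cS)$, and $p_*\lambda_{-1}(\cS)=1$ because $\cS=\Omega_p(1)$.
\end{proof}

\begin{thm}\label{Microlocal}
For every quasi-smooth scheme $X$ and every cone $\cN\subset\Sing(X)$, the map $\eta:C_\cN(X)\to K_\cN(X)$ is an isomorphism.
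\end{thm}
\begin{proof}
A retract of an isomorphism is an isomorphism. Choose $X\xrightarrow{i}Z\to X$ as in Proposition \ref{Retract}. The two pushforwards make the map $\eta$ for $(X,\cN)$ a retract of the one for $(Z,i_\circ\cN)$. So we may assume that $X=Z(s)$ in a smooth $M$.

Replace $M$ by $M\times\A^1$ and append the new coordinate to $s$. Then $W$ is an effective Cartier divisor in the smooth scheme $\PP(E)$. By Lemma \ref{Orlov}, the map $\eta$ for $(X,\cN)$ is a retract of the one for $(W,j_\circ p^\circ\cN)$, and Proposition \ref{Hypersurface} applies.
\end{proof}

\subsection{The bivariant groups}

To allow an arbitrary classical target, we show that only its l.c.i.\ locus matters.

\begin{lem}\label{Descent}
Let $X$ be quasi-smooth and $Y$ classical, and let $Y^\circ$ be the open l.c.i.\ locus of $Y$. For any $f:X\to Y$, all $f$-perfect complexes and all $f$-cycles are supported over $Y^\circ$.
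\end{lem}
\begin{proof}
We may assume that $k=\bar k$ and that $f$ is a closed embedding. Let $R\to A$ be the induced map of local rings at a closed point where an $f$-perfect complex $F$ is nonzero. The $A$-module $k\otimes_RF$ has homology of finite length. The Betti numbers of $k$ over $A$ grow at most polynomially, since $A$ is quasi-smooth. So the homology of
$$(k\otimes_RF)\otimes_Ak=k\otimes_R(F\otimes_Ak)$$
grows at most polynomially. As $F\otimes_Ak$ is a nonzero sum of shifts of $k$, the same is true of $k\otimes_Rk$. By Gulliksen's theorem \cite{Gu}, a local ring with this property is a complete intersection.

For a closed point $v$ of an $f$-cycle $V$, apply this to the pushforward of a perfect complex on $V$ with support $\{v\}$.
\end{proof}

\begin{thm}\label{Main}
Let $X$ be quasi-smooth, and let $Y$ be classical or quasi-smooth. For every $f:X\to Y$, the map
$$\eta_f:\Z_m\otimes_\Laz\Omega^*(X\to Y)\to K^0(X\to Y)$$
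is an isomorphism.
\end{thm}
\begin{proof}
Let $Y^\circ$ be the quasi-smooth locus of $Y$. Call a cone $\cN\subset\Sing(X)$ \emph{transversal} if it lies over $Y^\circ$ and $df_x^{-1}(\cN_x)\subset\{0\}$ for all $x$ over $Y^\circ$. A finite union of transversal cones is transversal.

An $f$-perfect complex is bounded and coherent, since $\OO_Y$ is bounded. By Lemmas \ref{Transversal} and \ref{Descent}, a bounded coherent $F$ is $f$-perfect if and only if $\SSupp(F)$ is transversal.

By Lemma \ref{Descent}, the source of an $f$-cycle is quasi-smooth. If $g:V\to X$ is projective, with $V$ quasi-smooth and lying over $Y^\circ$, then $fg$ is quasi-smooth if and only if every $dg_v\circ df_{g(v)}$ is injective. This says that $g_\circ0_V$ is transversal.

Hence $C(X\to Y)\to K^0(X\to Y)$ is the filtered colimit of the maps $C_\cN(X)\to K_\cN(X)$ over the transversal cones. The result follows from Theorem \ref{Microlocal} and Lemma \ref{Reduction}.
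\end{proof}

\begin{rem}
Some condition on a derived target is needed. Let $Y=\Spec k[u]$, with $u$ of degree $2$, and let $X=\Spec k$. Then $k$ is perfect over $Y$, so $K^0(X\to Y)=\Z$. There are no nonempty cycles, because $\OO_V[3]$ is a summand of $L_{V/Y}$ for every $X$-scheme $V$.
\end{rem}

Let $\mathrm{CH}^*=\Z_a\otimes_\Laz\Omega^*$ be the bivariant Chow theory of \cite[Section 4.2]{An1}, where $\Z_a$ carries the additive formal group law.

\begin{cor}\label{RR}
For $f:X\to Y$ as in Theorem \ref{Main}, there are isomorphisms
$$ch:K^0(X\to Y)\otimes\Q\cong\mathrm{CH}^*(X\to Y)\otimes\Q.$$
They extend the Chern character, and they commute with the bivariant products, pushforwards and pullbacks between such groups.
\end{cor}
\begin{proof}
The proof of \cite[Theorem 4.13]{An1} gives, by a Todd twist, an isomorphism of bivariant theories $\Q\otimes\Z_m\otimes_\Laz\Omega^*\cong\mathrm{CH}^*\otimes\Q$ that induces the Chern character on cohomology. Compose it with $\eta_f^{-1}$.
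\end{proof}

\section{Sources that are not complete intersections}

We now construct relatively perfect complexes whose classes do not come from cycles. Call a morphism $f$ \emph{defective} if $\eta_f\otimes\Q$ is not surjective. We begin over an exterior algebra on one generator, and then move the examples to classical schemes. Throughout, $\epsilon$ is a generator of degree $1$ and $y$ is a generator of degree $3$.

\subsection{An obstruction from supports}

\begin{lem}\label{Multiplicity}
Let $B$ be a connective commutative dg algebra with finite-dimensional homology and $\pi_0B=k$. Let $\Lambda H\to B$ be a map that is injective on $H\to\pi_*(L_B\otimes_Bk)$. Let $e\in H$ be homogeneous, and let $z\in\Sym H^\vee$ be homogeneous and geometrically irreducible, with $z(e)\neq0$. Put $f:\Spec B\to\Spec\Lambda(e)$. If no $f$-cycle $V$ has $\{z=0\}\subset\supp_H\Gamma(V,\OO_V)$, then $f$ is defective.
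\end{lem}
\begin{proof}
A $B$-module $F$ with finite-dimensional homology is $f$-perfect if and only if $e\notin\supp_HF$. In that case $\Ext^*_{\Lambda H}(k,F)$ is a torsion module over $\Sym H^\vee$, and
$$\mu(F)=\operatorname{length}\Ext^{\mathrm{even}}_{\Lambda H}(k,F)_{(z)}-\operatorname{length}\Ext^{\mathrm{odd}}_{\Lambda H}(k,F)_{(z)}$$
is finite. This defines a homomorphism $\mu:K^0(f)\to\Z$, which vanishes on the image of $\eta_f$ by hypothesis.

On homology, the map $k\otimes_{\Lambda H}k\to k\otimes_Bk$ is the graded symmetric algebra of the injection $H[1]\to\pi_*(L_B\otimes_Bk)[1]$. Its dual $\Ext_B^*(k,k)\to\Sym H^\vee$ is therefore surjective. Lift $z$ to a map of $B$-modules $k\to k[2n]$, and let $F$ be the cofibre. Then $\Ext^*_{\Lambda H}(k,F)$ is an even shift of $\Sym H^\vee/(z)$. So $F$ is $f$-perfect and $\mu(F)=1$.
\end{proof}

\begin{lem}\label{TwoGenerators}
Let $\Lambda H\to B$ be as in the first two sentences of Lemma \ref{Multiplicity}, with $H=k\epsilon\oplus ky$. Then $\Spec B\to\Spec\Lambda(e)$ is defective both for $e=\epsilon$ and for $e=y$.
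\end{lem}
\begin{proof}
Let $t,v$ be the coordinates dual to $\epsilon,y$. They have cohomological degrees $2$ and $4$, so $z=v-t^2$ is homogeneous. It vanishes at $\epsilon+y$ and not at $e$. By Lemma \ref{Multiplicity}, it suffices to show that $\Gamma(V,\OO_V)$ is $(\epsilon+y)$-acyclic for every cycle $V$. By Mayer--Vietoris, this can be checked on small affine open sets.

Since $V$ is quasi-smooth over $\Lambda(e)$, it is locally the spectrum of $R\otimes\Lambda(e)$, where $R$ is a Koszul complex over a smooth $k$-algebra. Represent the other generator of $H$ by a cycle $e'$ in this algebra. The derivation $\partial=\partial/\partial e$ satisfies
$$[d+e+e',\partial]=1+\partial(e').$$
The element $\partial(e')$ has degree $\pm2$, so it is nilpotent. Thus an automorphism of the complex with differential $d+e+e'$ is null-homotopic, and the complex is exact.
\end{proof}

By the \emph{Koszul algebra} of a classical scheme $T$ at a rational point, we mean the Koszul complex $A$ on a minimal set of generators of the maximal ideal. Then $\Spec A$ is the zero locus of finitely many functions on an open subset of $T$. The algebra $A$ has a minimal model, with decomposable differential, whose generators in degree $n\ge1$ form a basis of $\pi_n(L_T\otimes k)$. If the local ring is not a complete intersection, all these spaces are nonzero, by Halperin's theorem \cite{Ha}.

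\begin{prop}\label{Local}
If $T$ is not a complete intersection at the chosen point, then $\Spec(A\otimes\Lambda(\epsilon))\to\Spec\Lambda(\epsilon)$ is defective.
\end{prop}
\begin{proof}
Put $B=A\otimes\Lambda(\epsilon)$. Suppose first that the multiplication $\Lambda^2\pi_1A\to\pi_2A$ is injective. Choose a generator $y$ of degree $3$ in the minimal model. By minimality $dy$ is quadratic in the generators of degree $1$. It lies in the kernel of the multiplication, so $dy=0$, and Lemma \ref{TwoGenerators} applies.

Otherwise choose $\omega\ne0$ in the kernel, and put $H=\pi_1A\oplus k\epsilon$. Then $\dim H\ge3$. Let $z$ be the Fermat form of degree $\dim H+1$, in coordinates dual to a basis containing $\epsilon$. The projective hypersurface $z=0$ is smooth, irreducible and of general type. Hence the lines on it sweep out a proper closed subset.

Let $V$ be a cycle and let $g:V\to\Spec\Lambda H$ be the induced map. Both schemes are quasi-smooth, and by Theorem \ref{AGThm},
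$$\supp_H\Gamma(V,\OO_V)\subset\cN:=g_\circ0_V=\bigcup_v\ker dg_v.$$
The cone $\cN$ does not contain $\epsilon$, because $V$ is quasi-smooth over $\Lambda(\epsilon)$. Suppose that it contains $\{z=0\}$, which is then one of its irreducible components. Choose $\xi$ on this component, outside $\pi_1A$, outside the other components, and outside all two-dimensional subspaces contained in $\{z=0\}$. Choose $v$ with $\xi\in\ker dg_v$. This kernel is irreducible and contained in $\cN$, so it lies in $\{z=0\}$. It is therefore spanned by $\xi$.

Near $v$, write $V$ as the zero locus of a section of a bundle $E$ on a smooth scheme. Restriction to the fibre over $v$ gives a ring homomorphism $\pi_*B\to\Lambda(E_v^\vee)$, which equals $dg_v$ on $H$. Since $\omega$ vanishes in $\pi_2B$, it lies in $\ker\Lambda^2(dg_v)=\xi\wedge H$. So $\xi\wedge\omega=0$ in $\Lambda^3H$. This is impossible, as $0\ne\omega\in\Lambda^2\pi_1A$ and $\xi\notin\pi_1A$. Thus Lemma \ref{Multiplicity} applies.
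\end{proof}

\subsection{Classical examples}

\begin{lem}\label{Target}
Let $A'$ be the Koszul algebra of a classical scheme $Y$ at a rational point, and suppose that $\Lambda(e)$ is a retract of $A'$. Let $X_0$ be a scheme with truncation $\Spec k$. If $X_0\times\Spec\Lambda(e)\to\Spec\Lambda(e)$ is defective, then so is $X_0\times\Spec A'\to Y$.
\end{lem}
\begin{proof}
Put $Y'=\Spec A'$. Pullback along $\Spec\Lambda(e)\to Y'$ is split surjective on the bivariant $K$-groups of the two projections, and it commutes with $\eta$. So $X_0\times Y'\to Y'$ is defective. We show that replacing the target $Y'$ by $Y$ changes neither the cycles nor the relatively perfect complexes. As $Y'\to Y$ is quasi-smooth, only one inclusion needs proof in each case.

Let $V\to Y'$ be quasi-smooth over $Y$. At a point $v$, the composite
$$\pi_1(v^*L_{Y'/Y})\to\pi_1(v^*L_{V/Y})\to\pi_0(v^*L_Y)$$
is bijective, by minimality of the generators. So the first map is injective, and $V\to Y'$ is quasi-smooth.

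Let $R$ be the local ring of $Y$. In characteristic 0, the algebra $k\otimes_Rk$ is free graded-commutative, and $A'\otimes_Rk\to k\otimes_Rk$ is the inclusion of the subalgebra generated in degree $1$. It has a retraction. Since $A'\to k\otimes_Rk$ factors through $k$, so does $A'\to A'\otimes_Rk$. For an $A'$-module $F$, it follows that $F\otimes_Rk$ is a finite nonempty sum of shifts of $F\otimes_{A'}k$. Hence $F$ is perfect over $A'$ if it is perfect over $R$.
\end{proof}

\begin{lem}\label{Classical}
Let $M$ be a classical $Y$-scheme, and let $X_1\subset M$ be the zero locus of $n$ functions. If $X_1\to Y$ is defective, then so is $W\to Y$ for some effective Cartier divisor $W\subset M\times\A^1\times\PP^n$.
\end{lem}
\begin{proof}
Append the coordinate $s_0$ of $\A^1$ to the given functions $s_1,\dots,s_n$, and form Orlov's hypersurface $W=\{\sum a_is_i=0\}$. Its equation is a nonzerodivisor, because the coefficient $s_0$ is one. By Lemma \ref{Orlov}, the map $p_*(\beta\cdot j^*(-)):K^0(W\to Y)\to K^0(X_1\to Y)$ is surjective. It is also defined on cycle groups, so it preserves the image of $\eta$.
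\end{proof}

\begin{thm}\label{Failure}
Let $T$ and $Y$ be classical schemes, with $T$ not a local complete intersection and $Y$ not smooth. Then there is an effective Cartier divisor $X$ in a smooth $(T\times Y)$-scheme such that $\eta_{X\to Y}\otimes\Q$ is not surjective.
\end{thm}
\begin{proof}
Composing with an \'etale morphism of targets changes neither cycles nor relatively perfect complexes. We may therefore replace $k$ by a finite extension, and choose a rational non-l.c.i.\ point of $T$ and a rational singular point of $Y$. Let $A$ and $A'$ be the Koszul algebras at these points.

The truncation $\tau_{\le1}A'$ is the trivial square-zero extension of $k$ by $\pi_1A'[1]$, and $\pi_1A'\neq0$. So $\Lambda(\epsilon)$ is a retract of $A'$. By Proposition \ref{Local} and Lemma \ref{Target}, $\Spec(A\otimes A')\to Y$ is defective. Its source is the zero locus of finitely many functions on an open subset of $T\times Y$, and Lemma \ref{Classical} finishes the proof.
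\end{proof}

\begin{cor}\label{Sharp}
The following hold in the category of classical quasi-projective $k$-schemes.
\begin{enumerate}
\item $T$ is a local complete intersection if and only if $\eta_f$ is an isomorphism for every $f$ whose source admits an l.c.i.\ morphism to $T$.
\item $Y$ is smooth if and only if $\eta_f$ is an isomorphism for every $f$ with target $Y$.
\end{enumerate}
\end{cor}
\begin{proof}
For the first claim, combine Theorem \ref{Main} with Theorem \ref{Failure} for a nodal curve $Y$. For the second, suppose that $Y$ is smooth. Then $\Omega^*(X\to Y)$ is the bordism group of $X$ by \cite[Remark 3.4 and Proposition 3.9]{An1}, and $\eta_f$ is Dai's isomorphism \cite{Dai} onto $G_0(X)$. The converse is Theorem \ref{Failure}.
\end{proof}

The hypothesis of Theorem \ref{Main} also cannot be moved from $X$ to $f$.

\begin{prop}\label{LciMorphism}
There is a defective l.c.i.\ morphism from a classical scheme to $Y=\Spec k[x_1,x_2,x_3]/(x_1,x_2,x_3)^2$.
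\end{prop}
\begin{proof}
Let $\mathfrak m$ be the maximal ideal. The positive-degree homology of the Koszul algebra $A'$ is represented by cycles in $\mathfrak mA'$, and these have zero products. So $A'$ is equivalent to a trivial square-zero extension of $k$. Since $\pi_3A'\ne0$, it has $\Lambda(y)$ as a retract. By Lemma \ref{TwoGenerators} with $B=\Lambda(\epsilon,y)$ and $e=y$, and by Lemma \ref{Target}, the morphism $\Spec(\Lambda(\epsilon)\otimes A')\to Y$ is defective. Its source is the zero locus of $(x_1,x_2,x_3,0)$ on $Y$, so Lemma \ref{Classical} applies.
\end{proof}

The examples above use the freedom to replace $T$ by a scheme that is l.c.i.\ over it. We have not been able to do without this.

\begin{que}\label{Unstable}
Let $T$ be a classical quasi-projective scheme that is not a local complete intersection. Is there always a morphism $f:T\to Y$, with $Y$ classical, for which $\eta_f$ is not an isomorphism?
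\end{que}

\begin{thebibliography}{HKR}

\bibitem[An1]{An1} T. Annala, \emph{Bivariant derived algebraic cobordism}, J. Algebraic Geom. 30 (2021); arXiv:1807.04989.

\bibitem[An2]{An2} T. Annala, \emph{Ample line bundles, global generation and $K_0$ on quasi-projective derived schemes}, arXiv:1902.08331.

\bibitem[An3]{An3} T. Annala, \emph{Chern classes in precobordism theories}, arXiv:1911.12493.

\bibitem[An4]{An4} T. Annala, \emph{Base independent algebraic cobordism}, arXiv:2012.08814.

\bibitem[AHI]{AHI} T. Annala, M. Hoyois and R. Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic $K$-theory}, arXiv:2303.02051.

\bibitem[AG]{AG} D. Arinkin and D. Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. 21 (2015); arXiv:1201.6343.

\bibitem[AB]{AB} L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. 142 (2000).

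\bibitem[AIM]{AIM} L. Avramov, S. Iyengar and C. Miller, \emph{Homology over local homomorphisms}, Amer. J. Math. 128 (2006).

\bibitem[Be]{Be} A. Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. 22 (2016).

\bibitem[Dai]{Dai} S. Dai, \emph{Algebraic cobordism and Grothendieck groups over singular schemes}, Homology Homotopy Appl. 12 (2010).

\bibitem[DGI]{DGI} W. Dwyer, J. Greenlees and S. Iyengar, \emph{Finiteness in derived categories of local rings}, Comment. Math. Helv. 81 (2006).

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[FM]{FM} W. Fulton and R. MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. 31 (1981), no. 243.

\bibitem[GR]{GR} D. Gaitsgory and N. Rozenblyum, \emph{A study in derived algebraic geometry, Volume II}, Amer. Math. Soc., 2017.

\bibitem[Gi]{Gi} H. Gillet, \emph{Homological descent for the $K$-theory of coherent sheaves}, in Lecture Notes in Math. 1046, Springer, 1984.

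\bibitem[Gu]{Gu} T. Gulliksen, \emph{On the deviations of a local ring}, Math. Scand. 47 (1980).

\bibitem[Ha]{Ha} S. Halperin, \emph{The nonvanishing of the deviations of a local ring}, Comment. Math. Helv. 62 (1987).

\bibitem[HKR]{HKR} J. Hekking, A. Khan and D. Rydh, \emph{Deformation to the normal bundle and blow-ups via derived Weil restrictions}, arXiv:2511.19412.

\bibitem[Ji]{Ji} Q. Jiang, \emph{Derived projectivizations of complexes}, arXiv:2202.11636.

\bibitem[KR]{KR} A. Khan and D. Rydh, \emph{Virtual Cartier divisors and blow-ups}, arXiv:1802.05702.

\bibitem[LM]{LM} M. Levine and F. Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem[LS]{LS} P. Lowrey and T. Sch\"urg, \emph{Derived algebraic cobordism}, J. Inst. Math. Jussieu 15 (2016).

\bibitem[Or]{Or} D. Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. 197 (2006).

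\bibitem[Po]{Po} J. Pollitz, \emph{The derived category of a locally complete intersection ring}, Adv. Math. 354 (2019).

\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

\bibitem[TT]{TT} R. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Birkh\"auser, 1990.

\end{thebibliography}

\end{document}
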